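# Elliptic problems with Uhlenbeck structure on convex domains: weighted stability, strong finite element convergence, and the role of mesh grading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the finite element method for $-\operatorname{div}(A\nabla u)=-\operatorname{div}F$ is stable in $W^{1,p}_\omega$ for all $1<p<\infty$ and all Muckenhoupt weights $\omega\in A_p$. The domain is any bounded convex set in any dimension, $A$ is any elliptic VMO matrix, and the mesh may be graded. This proves and extends a conjecture of Mengesha, Otárola and Salgado. For monotone equations that are linear at infinity we obtain well-posedness with continuous dependence on the data and strong convergence of the finite element solutions. For strongly monotone Lipschitz fields we also obtain an error estimate. Finally, we show that a grading condition is necessary: for every $p\ne2$, the Ritz projection of the Laplacian is unstable in $W^{1,p}$ on some shape-regular family of triangulations of a triangle.

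## 1. Introduction

We study
$$-\operatorname{div}a(x,\nabla u)=-\operatorname{div}F\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1}$$
where $a(x,\xi)$ behaves like $A(x)\xi$ for large $\xi$, and $F\in L^p_\omega$ with $\omega\in A_p$. Solutions may have infinite energy.

### 1.1 Previous results

**The equation.** Bulíček, Diening and Schwarzacher [BDS] proved existence, uniqueness and weighted bounds on $C^1$ domains, for continuous $A$. Mengesha, Otárola and Salgado [MOS] did so on convex polytopes in dimensions 2 and 3, for continuous symmetric $A$. For linear equations, the weighted theory on convex domains with small BMO coefficients is due to Yang, Yang and Yuan [YYY].

**Discretization of the Laplacian.** Diening, Rolfes and Salgado proved $A_p$-weighted stability of the Ritz projection on quasi-uniform meshes of convex polytopes, first for $d\le3$ [DRS1] and recently in all dimensions [DRS2]. Without weights, stability is known on mildly graded meshes for $d\le 3$ [DLSW] and on corner-graded meshes for $d=2$ [Li]. On general shape-regular meshes it is known for $p$ near 2; see Gantumur [Ga], who also describes earlier work of Badr and Russ. For other $p$, stability is a hypothesis in [Ga].

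**Discretization of (1).** In [MOS, §5], weighted discrete stability is proved on quasi-uniform meshes under the condition $2C_\Delta C_R(1-\lambda/\Lambda)\le1$. Here $\lambda,\Lambda$ are the ellipticity bounds and $C_\Delta,C_R$ are stability constants for the Laplacian. So $A$ must be uniformly close to a multiple of the identity. The authors conjecture that continuity and ellipticity suffice. Under their condition they prove weak convergence of a subsequence of discrete solutions of (1), without a rate.

### 1.2 Setting

Throughout, $d\ge2$ and $\Omega\subset\mathbb R^d$ is bounded, open and convex. Functions on $\Omega$ are extended by zero. Cubes are open and axis-parallel, $\ell(Q)$ is the side length, and $tQ$ is the concentric dilate. We write $\|f\|_{L^p_\omega}^p=\int_\Omega|f|^p\omega$, and $\|f\|_p$ when $\omega=1$. The space $W^{1,p}_{0,\omega}$ is the closure of $C_c^\infty(\Omega)$ in the weighted Sobolev norm.

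**Coefficients.** Let $\mathcal M$ be the set of real $d\times d$ matrices $B$, not necessarily symmetric, with $B\xi\cdot\xi\ge\lambda|\xi|^2$ and $|B|\le\Lambda$, where $\lambda>0$. For measurable $A:\Omega\to\mathcal M$ put
$$\operatorname{osc}_RA=\sup_{\ell(Q)\le R}\ \min_{\bar A\in\mathcal M}\frac1{|Q|}\int_{Q\cap\Omega}|A-\bar A|.$$
We write $A\in\mathrm{VMO}$ if $\operatorname{osc}_RA\to0$ as $R\to0$. This holds whenever $A\in C(\overline\Omega)$.

**Meshes.** A mesh $\mathcal T$ is a finite face-to-face family of closed $d$-simplices in $\overline\Omega$. It is *$\sigma$-shape-regular* if each diameter $h_T$ is at most $\sigma$ times the inradius of $T$. Let $\Omega_{\mathcal T}$ be the interior of the union of the elements. For fixed $k\ge1$, let $V_{\mathcal T}$ be the space of continuous functions on $\mathbb R^d$ that vanish outside $\Omega_{\mathcal T}$ and are polynomials of degree at most $k$ on each element. Theorems A and B also hold, with the same proofs, for $\mathbb Q_k$ elements on parallelepipeds.

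We call a $\sigma$-shape-regular mesh **$(\kappa,\mu)$-graded** if there is a $\mu$-Lipschitz function $h:\mathbb R^d\to(0,\infty)$ such that
$$h_T\le h(x)\le\kappa h_T\quad(x\in T\in\mathcal T),\qquad \operatorname{dist}(x,\partial\Omega)\le h(x)\quad(x\in\Omega\setminus\Omega_{\mathcal T}). \tag{2}$$
The first condition is of the type used in [DLSW]. The second is void for an exactly meshed polytope. Quasi-uniform meshes have $\mu=0$.

### 1.3 New results

**Theorem A (discrete stability).** Let $1<p<\infty$ and $\omega\in A_p$. There is $\delta>0$, depending only on $d,\lambda,\Lambda,k,\sigma,p,[\omega]_{A_p}$, with the following property. Suppose that $\operatorname{osc}_RA\le\delta$ for some $R>0$ and that $\mathcal T$ is $(\kappa,\delta)$-graded for some $\kappa$. Then, for every $F\in L^p_\omega$, the solution $u_{\mathcal T}\in V_{\mathcal T}$ of
$$\int A\nabla u_{\mathcal T}\cdot\nabla\phi=\int F\cdot\nabla\phi\qquad(\phi\in V_{\mathcal T})$$
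satisfies
$$\|\nabla u_{\mathcal T}\|_{L^p_\omega}\le C\|F\|_{L^p_\omega}.$$
The constant $C$ depends only on the quantities listed for $\delta$, on $\kappa$, and on $\operatorname{diam}\Omega/R$.

By the Hahn–Banach theorem, this is equivalent to the inf-sup condition
$$\|\nabla v\|_{L^p_\omega}\le C\sup_{0\ne\phi\in V_{\mathcal T}}\frac{\int A\nabla v\cdot\nabla\phi}{\|\nabla\phi\|_{L^{p'}_{\omega'}}}\qquad(v\in V_{\mathcal T}),\qquad \omega'=\omega^{1-p'}.$$
The case of continuous $A$ and quasi-uniform meshes is the conjecture of [MOS]. Taking $F=A\nabla(u-v)$ with $v\in V_{\mathcal T}$ shows that the Galerkin approximation of any $u\in W^{1,p}_{0,\omega}$ is quasi-optimal.

Since $\delta$ does not depend on $\kappa$, the theorem covers all algebraically graded shape-regular meshes of a convex polytope, for all $p$ and $\omega$. Indeed, let $\Sigma$ be any nonempty set, let $0<\gamma\le1$ and $H>0$, and suppose that
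$$h_T\simeq H\big(\operatorname{dist}(x,\Sigma)+H^{1/\gamma}\big)^{1-\gamma}\qquad(x\in T)$$
up to a factor $C_0$. For $L\ge 1$, the function $h=C_0H(\operatorname{dist}(\cdot,\Sigma)+LH^{1/\gamma})^{1-\gamma}$ satisfies (2) with $\kappa=C_0^2L^{1-\gamma}$ and $\mu=C_0L^{-\gamma}$. Now take $L$ large.

For the nonlinear problem we assume the following, for a.e. $x$ and all $\xi,\eta$.

- **(N1)** The map $a$ is Carathéodory, $a(x,0)=0$, and $(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)>0$ if $\xi\ne\eta$.
- **(N2)** There is $A:\Omega\to\mathcal M$ in VMO such that for every $\varepsilon>0$ there is $K_\varepsilon$ with
$$|a(x,\xi)-a(x,\eta)-A(x)(\xi-\eta)|\le\varepsilon|\xi-\eta|+K_\varepsilon.$$

For rates only, we also use:

- **(N3)** The map $a(x,\cdot)$ is Lipschitz and strongly monotone, uniformly in $x$.

Hypotheses (A)–(F) of [MOS] imply (N1) and (N2); compare [BDS]. Indeed, under those hypotheses $a(x,\xi)-A(x)\xi$ has $\xi$-derivative at most $\varepsilon$ outside a ball, and is bounded on that ball. Splitting the segment $[\eta,\xi]$ at the boundary of the ball gives the inequality in (N2). Coercivity of $a$ then gives ellipticity of $A$.

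The extra source term $g\in L^p_\omega$ of [MOS] can be absorbed into $F$. It equals $-\operatorname{div}G$, where $G$ is the gradient of its Newtonian potential, and $|G|\le CMg$ on $\Omega$, with $M$ the Hardy–Littlewood maximal operator.

Solutions of (1) are understood in the sense of distributions. The discrete problem is to find $u_{\mathcal T}\in V_{\mathcal T}$ with
$$\int a(x,\nabla u_{\mathcal T})\cdot\nabla\phi=\int F\cdot\nabla\phi\qquad(\phi\in V_{\mathcal T}).\tag{3}$$

**Theorem B (the nonlinear problem).** Assume (N1) and (N2). Let $1<p<\infty$, $\omega\in A_p$ and $X=L^p_\omega(\Omega;\mathbb R^d)$. Fix $1<s\le2\le q<\infty$ such that $L^q\hookrightarrow X\hookrightarrow L^s$; such exponents always exist.

1. For every $F\in X$, problem (1) has a solution $u\in W^{1,p}_{0,\omega}$. It is unique in $\bigcup_{t>1}W^{1,t}_0(\Omega)$ and satisfies $\|\nabla u\|_X\le C(1+\|F\|_X)$. The map $F\mapsto\nabla u$ from $X$ to $X$ is uniformly continuous on bounded sets.
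2. Fix $k$ and $\sigma$. There is $\mu_0>0$ such that, for each fixed $\kappa$, the following holds on $(\kappa,\mu_0)$-graded meshes. Problem (3) has a unique solution, $\|\nabla u_{\mathcal T}\|_X\le C(1+\|F\|_X)$, and
$$\|\nabla(u-u_{\mathcal T})\|_X\to0\qquad\text{as }\sup\nolimits_\Omega h\to0.$$
3. Assume also (N3), and put $\Phi(G)=\|G\|_X+\|G\|_s^{s/q}$. Solutions $u_1,u_2$ with data $F_1,F_2$ satisfy
$$\|\nabla(u_1-u_2)\|_X\le C\,\Phi(F_1-F_2).\tag{4}$$
On the meshes of part 2,
$$\|\nabla(u-u_{\mathcal T})\|_X\le C\inf_{v\in V_{\mathcal T}}\Phi(\nabla(u-v)).\tag{5}$$

The constants are independent of the data and of the particular mesh.

For $\omega=1$ one can take $s/q=\min\{p/2,2/p\}$. Section 4.3 shows that this Hölder exponent in (4) cannot be improved under (N1)–(N3). We do not claim that (5) is sharp.

**Theorem C (shape regularity is not enough).** Let $\Omega=\{(x,y):|y|<x<2\}$ and $p\in(1,\infty]$, $p\neq2$. There is a uniformly shape-regular sequence of triangulations of $\Omega$, with mesh sizes tending to zero, on which the piecewise linear Ritz projections of the Laplacian have norms on $W^{1,p}_0(\Omega)$ tending to infinity.

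By the uniform boundedness principle, the Galerkin approximations of some $u\in W^{1,p}_0$ are then unbounded. So Theorem A and part 2 of Theorem B are false without a grading hypothesis. The shape-regularity constant in Theorem C depends on $p$, as it must in view of the results near $p=2$. The meshes are not produced by bisection, and we do not decide that case.

To my knowledge Theorems A, B and C are new, apart from the special cases listed in §1.1.

**Method.** We use the real-variable method of Caffarelli–Peral [CP] and Shen [Sh]. We stop it at the local mesh scale, in the spirit of large-scale estimates in homogenization [AD]. Comparison of discrete solutions with harmonic functions appears in [Do, DRS2]; here we obtain it by compactness. The nonlinear theory rests on one stability estimate, which replaces the weighted div-curl argument of [BDS].

## 2. Preliminaries

Write $\langle f\rangle_{t,E}=(|E|^{-1}\int_E|f|^t)^{1/t}$ and $M_tf(x)=\sup_{Q\ni x}\langle f\rangle_{t,Q}$, so that $M=M_1$.

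**Weights.** We use these standard facts [Du, Chapter 7]. Let $\omega\in A_p$ with $1<p<\infty$. Then $M$ is bounded on $L^p_\omega(\mathbb R^d)$, $\omega\in A_{p/s}$ for some $s\in(1,p)$, and $\omega$ satisfies a reverse Hölder inequality. In particular,
$$\omega(E)\le c_\omega(|E|/|Q|)^\theta\,\omega(Q)\qquad(E\subset Q)\tag{6}$$
for some $\theta>0$. All constants are controlled by $d,p,[\omega]_{A_p}$. By Hölder's inequality, $L^q\hookrightarrow L^p_\omega\hookrightarrow L^s$ on $\Omega$ for $q$ large and $s>1$ near 1.

We also need the following fact:
$$u\in W^{1,1}_0(\Omega),\quad\nabla u\in L^p_\omega\quad\Longrightarrow\quad u\in W^{1,p}_{0,\omega}.\tag{7}$$
To prove it, let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. By convexity, $u$ vanishes on a fixed fraction of the ball $B(x,2\rho(x))$. The potential estimate [GT, Lemma 7.16] therefore gives $|u|\le C\rho\,M(\nabla u)$ a.e. in $\Omega$. Take cutoffs $0\le\eta_\varepsilon\le 1$ equal to 0 where $\rho<\varepsilon$ and to 1 where $\rho>2\varepsilon$, with $|\nabla\eta_\varepsilon|\le C/\varepsilon$. By dominated convergence, $\eta_\varepsilon u\to u$ in the weighted Sobolev norm. Mollification, which is dominated by $M$, completes the proof.

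**Interpolation.** Let $I$ be Lagrange interpolation. It maps continuous functions vanishing outside $\Omega_{\mathcal T}$ into $V_{\mathcal T}$, and
$$\|\nabla I\phi\|_{L^\infty(T)}\le C\|\nabla\phi\|_{L^\infty(T)},\qquad\|\nabla(\phi-I\phi)\|_{L^\infty(T)}\le Ch_T\|D^2\phi\|_{L^\infty(T)}.\tag{8}$$
For every simplex $T'$ and every polynomial $v$ of degree at most $k$,
$$\|v\|_{L^\infty(T')}\le C\langle v\rangle_{2,T'}.\tag{9}$$
For such $v$ and smooth $\eta$ we have the superapproximation estimate (cf. [NS])
$$\|\nabla(\eta v-I(\eta v))\|_{L^2(T)}\le Ch_T\|\eta\|_{W^{2,\infty}}\|v\|_{H^1(T)}.\tag{10}$$
Indeed, fix $z\in T$ and write
$$\eta v=\eta(z)v+v(z)(\eta-\eta(z))+(\eta-\eta(z))(v-v(z)).$$
The operator $I$ reproduces the first term. Apply (8) and (9) to the other two.

## 3. Proof of Theorem A

We treat two cases together. In the *discrete case*, $V=V_{\mathcal T}$. In the *continuous case*, $V=H_0^1(\Omega)$, $h\equiv0$, $\Omega_{\mathcal T}=\Omega$, and $I$ is the identity. The resulting continuous estimate is known [YYY], but it comes at no extra cost.

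Call $u\in V$ **$V$-harmonic in a cube $Q$** if $\int A\nabla u\cdot\nabla\phi=0$ for all $\phi\in V$ with compact support in $Q$. The cube may cross $\partial\Omega$.

### 3.1 Comparison with a bounded field

**Lemma 1.** Let $Q$ be a unit cube, let $D\subset4Q$ be open and convex (possibly empty), and let $\bar A\in\mathcal M$. Suppose $v\in H^1(4Q)$ vanishes a.e. outside $D$ and solves $\operatorname{div}(\bar A\nabla v)=0$ in $D$. Then
$$\int\bar A\nabla v\cdot\nabla(\eta v)=0\qquad(\eta\in C_c^\infty(4Q)),\tag{11}$$
and $\|\nabla v\|_{L^\infty(3Q)}\le C(d,\lambda,\Lambda)\|v\|_{L^2(4Q)}$.

*Proof.* We may assume $D\neq\emptyset$. A function in $H^1(\mathbb R^d)$ that vanishes a.e. outside $D$ lies in $H_0^1(D)$: contract it towards an interior point and mollify. This gives (11).

It also allows the test functions $\eta v/\sqrt{v^2+\varepsilon^2}$ with $0\le\eta\in C_c^\infty(4Q)$. Letting $\varepsilon\to0$ shows that $|v|$ is a weak subsolution in $4Q$. By the local maximum principle,
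$$m:=\|v\|_{L^\infty(\frac72Q)}\le C\|v\|_{L^2(4Q)}.$$

Let $x\in D\cap3Q$ and $\rho=\operatorname{dist}(x,\partial D)$. If $\rho\ge1/32$, the interior gradient estimate gives $|\nabla v(x)|\le Cm$.

Otherwise, move the origin to a point of $\partial D$ nearest to $x$. Choose a unit vector $\nu$ with $D\subset\{y\cdot\nu>0\}$. Let $B^+=\{|y|<1/8,\ y\cdot\nu>0\}$, which lies in $\frac72Q$. The function
$$\psi(y)=|y|^2+\frac{d\Lambda}{\lambda}\big(y\cdot\nu-(y\cdot\nu)^2\big)$$
satisfies $\operatorname{div}(\bar A\nabla\psi)\le0$ and $\psi\ge|y|^2$ in $B^+$. The trace of $v$ on the flat part of $\partial B^+$ is zero. The comparison principle gives $|v|\le64m\psi\le Cm|y|$ in $B^+$. Hence $|v|\le Cm\rho$ on $B(x,\rho)\subset D\cap B^+$, and the interior gradient estimate again gives $|\nabla v(x)|\le Cm$.

Finally, $\nabla v=0$ a.e. outside $D$. ∎

**Lemma 2.** There is $N_0=N_0(d,\lambda,\Lambda)$ such that, for every $\varepsilon>0$, there is $\delta_0=\delta_0(\varepsilon,d,\lambda,\Lambda,k,\sigma)\in(0,1)$ with the following property. Suppose that $u$ is $V$-harmonic in $5Q$, that $h\le\delta_0\ell(Q)$ on $5Q$, and that $\int_{5Q\cap\Omega}|A-\bar A|\le\delta_0|5Q|$ for some $\bar A\in\mathcal M$. Then there is a vector field $H$ with
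$$\|H\|_{L^\infty(3Q)}\le N_0\langle\nabla u\rangle_{2,5Q},\qquad\langle\nabla u-H\rangle_{2,3Q}\le\varepsilon\langle\nabla u\rangle_{2,5Q}.$$

*Proof.* By scaling, let $Q$ be a fixed unit cube. The constant $N_0$ is specified below. Suppose the claim fails for some $\varepsilon$. Then there are counterexamples $\Omega_n,V_n,A_n,\bar A_n,u_n$ with parameters $\delta_n\to0$ and $\langle\nabla u_n\rangle_{2,5Q}=1$. The sets $D_n=\Omega_n\cap4Q$ are nonempty, since otherwise $H=0$ works. Put $A_n=\bar A_n$ outside $\Omega_n$.

*Compactness.* After passing to a subsequence, one of the following holds for all $n$.

- (a) $4Q\subset\Omega_n$. Let $v_n$ be $u_n$ minus its mean over $5Q$.
- (b) $4Q\not\subset\Omega_n$. Let $v_n=u_n$. By convexity, $v_n$ vanishes on half of a ball of radius $1/2$ contained in $5Q$.

In both cases Poincaré's inequality gives $\|v_n\|_{H^1(5Q)}\le C(d)$. Along a further subsequence, $v_n\to v$ weakly in $H^1(5Q)$ and strongly in $L^2(5Q)$. Also $A_n\to\bar A$ a.e. in $5Q$, for a constant matrix $\bar A\in\mathcal M$. Consequently $A_n\nabla v_n\rightharpoonup\bar A\nabla v$ in $L^2(5Q)$.

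By Blaschke's selection theorem we may assume that $\overline{D_n}$ converges in the Hausdorff distance to a compact convex set $K$. Let $D$ be the interior of $K$. Then $|K\setminus D|=0$. By convexity, each compact subset of $D$ lies in $D_n$ for large $n$. Each compact subset of $4Q\setminus K$ misses $\Omega_n$ for large $n$. Thus $v=0$ a.e. in $4Q\setminus D$; in case (a) this set is empty.

*The limit equation.* Let $\eta\in C_c^\infty(D)$. A fixed neighbourhood of its support lies in $\Omega_n$ for large $n$. By (2), the support then lies in $\Omega_{\mathcal T_n}$ for large $n$. Elements meeting it have diameter at most $\delta_n$. So $I_n\eta$ is an admissible test function, and $\nabla I_n\eta\to\nabla\eta$ uniformly by (8). Hence $\operatorname{div}(\bar A\nabla v)=0$ in $D$.

Lemma 1 now bounds $\|\nabla v\|_{L^\infty(3Q)}$ by a constant depending only on $d,\lambda,\Lambda$. We take this constant as $N_0$.

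*Strong convergence.* Fix $0\le\eta\in C_c^\infty(4Q)$ with $\eta=1$ on $3Q$. For large $n$, the function $\eta v_n$ vanishes outside $\Omega_{\mathcal T_n}$. In case (a) this follows from (2), and in case (b) from $v_n=u_n$. Test the equation with $I_n(\eta v_n)$. By (10) and then (11),
$$\int\eta A_n\nabla v_n\cdot\nabla v_n=-\int v_nA_n\nabla v_n\cdot\nabla\eta+o(1)\ \longrightarrow\ -\int v\bar A\nabla v\cdot\nabla\eta=\int\eta\bar A\nabla v\cdot\nabla v.$$
The integral $\int\eta A_n\nabla v_n\cdot\nabla v$ has the same limit. Moreover $\int\eta A_n\nabla v\cdot\nabla(v_n-v)\to0$, because $A_n\nabla v$ converges strongly in $L^2$. Therefore
$$\lambda\int_{3Q}|\nabla(v_n-v)|^2\le\int\eta A_n\nabla(v_n-v)\cdot\nabla(v_n-v)\to0.$$
So $H=\nabla v$ works for large $n$, a contradiction. ∎

### 3.2 A real-variable lemma

The next lemma is a version of the argument in [CP, Sh] for a truncated family of cubes.

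**Lemma 3.** Let the weight $w$ satisfy (6) with constants $c_w,\theta$. Let $1\le s\le q<\infty$, $0<p<\theta q$ and $N>0$. There are $\varepsilon_0>0$ and $C$, depending only on these numbers and $d$, with the following property.

Let $\mathcal D$ be a family of dyadic subcubes of a cube $Q_0$. Assume it contains $Q_0$ and the parent of each of its other members. Let $U\in L^s(3Q_0)$ and let $G\ge0$ be measurable. Suppose that for each $Q\in\mathcal D\setminus\{Q_0\}$ we can write $U=U_1+U_2$ on $3Q$ with
$$\langle U_1\rangle_{q,3Q}\le N\big(\langle U\rangle_{s,5Q}+\inf_QG\big),\qquad\langle U_2\rangle_{s,3Q}\le\varepsilon_0\langle U\rangle_{s,5Q}+N\inf_QG.$$
Then the function $m(x)=\sup\{\langle U\rangle_{s,3Q}:x\in Q\in\mathcal D\}$ satisfies
$$\int_{Q_0}m^pw\le C\langle U\rangle_{s,3Q_0}^p\,w(Q_0)+C\int_{Q_0}G^pw.$$

*Proof.* All level sets are taken inside $Q_0$. Let $L>1$ be a number to be chosen, and put $\varepsilon_0=L^{-q}$. Let $t>t_0:=\langle U\rangle_{s,3Q_0}$.

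The set $\{m>t\}$ is the disjoint union of the maximal cubes $Q\in\mathcal D$ with $\langle U\rangle_{s,3Q}>t$. Such a cube has a parent $\hat Q\in\mathcal D$, and $5Q\subset3\hat Q$. Hence $\langle U\rangle_{s,5Q}\le(6/5)^dt$.

Let $E=Q\cap\{m>Lt,\ G\le\varepsilon_0t\}$. If $E$ is nonempty, then $\langle U_1\rangle_{q,3Q}\le Ct$ and $\langle U_2\rangle_{s,3Q}\le C\varepsilon_0t$. By maximality of $Q$, each $x\in E$ lies in a cube $P\subset Q$ with $\langle U\rangle_{s,3P}>Lt$. So $M_q(U_1\mathbf 1_{3Q})(x)$ or $M_s(U_2\mathbf 1_{3Q})(x)$ exceeds $Lt/2$. The weak $(1,1)$ inequality gives
$$|E|\le C(L^{-q}+\varepsilon_0^s)|Q|\le CL^{-q}|Q|.$$
Apply (6) and sum over the maximal cubes:
$$w\{m>Lt\}\le C_1L^{-\theta q}\,w\{m>t\}+w\{G>\varepsilon_0t\},$$
where $C_1$ is independent of $L$. Choose $L$ with $C_1L^{p-\theta q}\le1/2$. The finite quantity $J(b)=\int_0^bpt^{p-1}w\{m>t\}\,dt$ then satisfies
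$$J(b)\le J(Lb)\le L^pt_0^pw(Q_0)+\tfrac12J(b)+(L/\varepsilon_0)^p\int_{Q_0}G^pw.$$
Absorb $\frac12J(b)$ and let $b\to\infty$. ∎

### 3.3 A reverse Hölder inequality at all scales

**Proposition 4.** Let $2<r<\infty$. There is $\delta=\delta(r,d,\lambda,\Lambda,k,\sigma)>0$ with the following property. Suppose that $\operatorname{osc}_RA\le\delta$ and, in the discrete case, that $\mathcal T$ is $(\kappa,\delta)$-graded. If $Q_0$ is any cube and $u$ is $V$-harmonic in $3Q_0$, then
$$\langle\nabla u\rangle_{r,Q_0}\le C\langle\nabla u\rangle_{1,3Q_0}.$$
Here $C$ depends only on the quantities listed for $\delta$, on $\kappa$, and on $\operatorname{diam}\Omega/R$.

*Proof.* Take $\varepsilon_0$ from Lemma 3 with $w=1$, $(s,p,q)=(2,r,r+1)$ and $N=N_0$. Take $\delta_0$ from Lemma 2 with $\varepsilon=\varepsilon_0$. Put $\delta=\delta_0/(10\sqrt d)$. We first prove
$$\langle\nabla u\rangle_{r,Q_0}\le C\langle\nabla u\rangle_{2,3Q_0}.\tag{12}$$

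*Step 1: the mesh scale.* In the discrete case, for every cube $Q$ and a.e. $x\in Q$,
$$h(x)>\tfrac14\delta_0\ell(Q)\quad\Longrightarrow\quad|\nabla u(x)|\le C\langle\nabla u\rangle_{2,3Q}.\tag{13}$$
It suffices to consider $x$ in the interior of an element $T$. Let $T'=x+t(T-x)$ with $t=\min\{1,\ell(Q)/h_T\}$. Then $T'\subset T\cap3Q$. Since $h_T\ge h(x)/\kappa$, shape regularity gives $|T'|\ge c|Q|$. Now apply (9) on $T'$.

*Step 2: cubes with $\ell(Q_0)\le R/5$.* Call a cube $Q$ *resolved* if $\inf_Qh\le\frac12\delta_0\ell(Q)$. The parent of a resolved cube is resolved. Since $h$ is $\delta$-Lipschitz, a resolved cube satisfies $h\le\delta_0\ell(Q)$ on $5Q$.

If $Q_0$ is not resolved, (13) gives (12). Otherwise, let $\mathcal D$ be the family of resolved dyadic subcubes of $Q_0$. Each $Q\in\mathcal D\setminus\{Q_0\}$ has $5Q\subset3Q_0$, so Lemma 2 applies to it. Use Lemma 3 with $U=\nabla u$, $U_1=H$ and $G=0$. It gives $\langle m\rangle_{r,Q_0}\le C\langle\nabla u\rangle_{2,3Q_0}$.

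It remains to see that $|\nabla u|\le Cm$ a.e. in $Q_0$. In the continuous case this is Lebesgue's differentiation theorem. In the discrete case $\mathcal D$ is finite. For a.e. $x$, take the smallest $Q\in\mathcal D$ containing $x$. Its child containing $x$ is not resolved, so (13) applies to $Q$.

*Step 3: larger cubes.* If $R/5<\ell(Q_0)\le\operatorname{diam}\Omega$, split $Q_0$ into boundedly many congruent cubes of side at most $R/5$ and apply Step 2. If $\ell(Q_0)>\operatorname{diam}\Omega$, then either $Q_0$ misses $\Omega$ or $\overline\Omega\subset3Q_0$. In the latter case $u$ is itself a test function, so $u=0$. This proves (12) for all cubes.

*Step 4: lowering the exponent.* This is a standard self-improvement argument (cf. [IN]). Let
$$S=\sup\{|P|\langle\nabla u\rangle_{2,P}:\ P\text{ a cube with }3P\subset3Q_0\}<\infty.$$
Split such a cube $P$ into $4^d$ congruent cubes $P_i$. Then $9P_i\subset3P$, so (12) gives
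$$|P|\langle\nabla u\rangle_{r,P}\le C|P|\max_i\langle\nabla u\rangle_{2,3P_i}\le CS.\tag{14}$$
Interpolating $L^2$ between $L^1$ and $L^r$ yields $S\le\big(\int_{3Q_0}|\nabla u|\big)^\vartheta(CS)^{1-\vartheta}$ for some $\vartheta\in(0,1)$. Hence $S\le C\int_{3Q_0}|\nabla u|$. Take $P=Q_0$ in (14). ∎

### 3.4 Conclusion of the proof

For $F\in L^2$ let $\mathcal S_AF=\nabla u$, where $u\in V$ solves $\int A\nabla u\cdot\nabla\phi=\int F\cdot\nabla\phi$ for all $\phi\in V$. The operator $\mathcal S_A$ has norm at most $1/\lambda$ on $L^2$, and its adjoint is $\mathcal S_{A^\top}$.

Choose $1<s<\min\{p,2\}$ with $\omega\in A_{p/s}$. With $\theta$ from (6), choose $r>\max\{s',p/\theta\}$. Take $\delta$ from Proposition 4.

**Claim.** Suppose $\mathcal S_A$ is bounded on $L^{s_0}$, where $1<s_0\le2$. Let $p_0>s_0$, and let $w\in A_{p_0/s_0}$ satisfy (6) with an exponent $\theta_0>p_0/r$. Then $\mathcal S_A$ is bounded on $L^{p_0}_w$.

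By density it suffices to consider bounded $F$. Put $U=\mathcal S_AF$ and $G=M_{s_0}F$. For a cube $Q$, let $U_2=\mathcal S_A(F\mathbf 1_{5Q})$ and $U_1=U-U_2$. Then
$$\langle U_2\rangle_{s_0,5Q}\le C\langle F\rangle_{s_0,5Q}\le C\inf_QG.$$
The field $U_1$ is the gradient of a function that is $V$-harmonic in $5Q$. Up to a null set, $3Q$ is the union of $3^d$ translates $P$ of $Q$, each with $3P\subset5Q$. Proposition 4 gives
$$\langle U_1\rangle_{r,3Q}\le C\langle U_1\rangle_{1,5Q}\le C\big(\langle U\rangle_{s_0,5Q}+\inf_QG\big).$$
Apply Lemma 3, with exponents $(s_0,p_0,r)$, to all dyadic subcubes of a cube $Q_0\supset\Omega$. We have $|U|\le m$ a.e. and $\langle U\rangle_{s_0,3Q_0}\le C\langle F\rangle_{s_0,Q_0}\le C\inf_{Q_0}G$. Therefore
$$\int|U|^{p_0}w\le C\int_{Q_0}(M_{s_0}F)^{p_0}w\le C\int|F|^{p_0}w.$$
This proves the claim.

Apply the claim to $A^\top$ with $(s_0,p_0,w)=(2,s',1)$. By duality, $\mathcal S_A$ is bounded on $L^s$. Then apply the claim to $A$ with $(s_0,p_0,w)=(s,p,\omega)$. This proves Theorem A and its continuous counterpart. ∎

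## 4. Proof of Theorem B

We suppress the variable $x$ in $a$. By (N1) and (N2),
$$|a(\xi)-a(\eta)|\le C(1+|\xi-\eta|),\qquad a(\xi)\cdot\xi\ge\tfrac\lambda2|\xi|^2-C.\tag{15}$$
In particular, $W\mapsto a(W)$ is continuous on $X$, by dominated convergence along subsequences.

Let $\mathcal V$ be either $W^{1,s}_0(\Omega)$ or $V_{\mathcal T}$. A *test function* now means any $\phi\in\mathcal V$ with $\nabla\phi\in L^{s'}$. By (7), a distributional equation with flux in $L^s$ holds for all test functions.

Since $A\in\mathrm{VMO}$, Section 3 provides $\mu_0>0$, independent of $\kappa$, such that $\mathcal S=\mathcal S_A$ has norm at most $C_*$ on each of the spaces
$$X,\quad L^s,\quad L^{s'},\quad L^q,\quad L^{2q}.\tag{16}$$
This holds in the continuous case and, with $C_*$ depending on $\kappa$, uniformly over $(\kappa,\mu_0)$-graded meshes. The extensions agree, because all these spaces embed in $L^s$.

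For $G\in L^s$, the field $\mathcal SG$ is the gradient of the *unique* $w\in\mathcal V$ with $\int A\nabla w\cdot\nabla\phi=\int G\cdot\nabla\phi$ for all test functions. Only uniqueness in the continuous case needs comment. Suppose $G=0$. For bounded $H$, test with the function whose gradient is $\mathcal S_{A^\top}H\in L^{s'}$. This gives $\int H\cdot\nabla w=0$, so $w=0$.

### 4.1 The stability estimate

**Proposition 5.** Let $u_1,u_2\in\mathcal V$ and $G\in X$ satisfy
$$\int\big(a(\nabla u_1)-a(\nabla u_2)\big)\cdot\nabla\phi=\int G\cdot\nabla\phi\tag{17}$$
for all test functions. Put $W=\nabla(u_1-u_2)$.

- (a) We have $W\in X$ and $\|W\|_X\le C(1+\|G\|_X)$.
- (b) Consider a sequence of such triples, where $\mathcal V$ may vary but $C_*$ is fixed. If $\nabla u_{2,n}$ is bounded in $L^1$ and $\|G_n\|_X\to0$, then $\|W_n\|_X\to0$.
- (c) Under (N3), $\|W\|_X\le C\,\Phi(G)$.

*Proof.* In general we cannot test with $u_1-u_2$. We split it into a part controlled linearly by $G$ and a part that is a test function.

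*The splitting.* Let $\varepsilon=1/(2C_*)$ and $B=a(\nabla u_1)-a(\nabla u_2)-AW$. Let $Z$ be the pointwise projection of $B$ onto the closed ball of radius $K_\varepsilon$. By (N2), $|B-Z|\le\varepsilon|W|$. Define the matrix field $E=(B-Z)\otimes W/|W|^2$, with $E=0$ where $W=0$. Then
$$B=EW+Z,\qquad|E|\le\varepsilon,\qquad|Z|\le\min\{K_\varepsilon,|B|\}.$$
By linear uniqueness, (17) says that $(\mathrm{Id}+\mathcal SE)W=\mathcal SG-\mathcal SZ$ in $L^s$. The operator $\mathrm{Id}+\mathcal SE$ is inverted by the same Neumann series on each space $Y$ in (16). Thus $W=W'+W''$, where
$$W'=(\mathrm{Id}+\mathcal SE)^{-1}\mathcal SG,\qquad W''=-(\mathrm{Id}+\mathcal SE)^{-1}\mathcal SZ.$$
These fields satisfy
$$\|W'\|_Y\le2C_*\|G\|_Y\quad(Y=X,\ L^s),\qquad\|W''\|_Y\le2C_*\|Z\|_Y\le C\quad(Y\text{ in (16)}).\tag{18}$$
This proves (a).

Since $W''=-\mathcal S(Z+EW'')\in L^{s'}$, it is the gradient of a test function. Put $\xi=\nabla u_2$ and $\Gamma=a(\xi+W''+W')-a(\xi+W'')$. Then (17) gives
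$$\int\big(a(\xi+W'')-a(\xi)\big)\cdot W''=\int(G-\Gamma)\cdot W''.\tag{19}$$

*Proof of (b).* By (18), $W_n'\to0$ in $X$ and in $L^s$. For $0<t<L$ define the measurable functions
$$\alpha_{L,t}(x)=\max_{|\zeta|\le L,\ |\eta|\le t}|a(x,\zeta+\eta)-a(x,\zeta)|,$$
$$\beta_{L,t}(x)=\min_{|\zeta|\le L,\ t\le|\eta|\le L}\big(a(x,\zeta+\eta)-a(x,\zeta)\big)\cdot\eta.$$
By (N1), $\alpha_{L,t}\to0$ a.e. as $t\to0$, and $\beta_{L,t}>0$ a.e. The sets $O_{n,L}=\{|\xi_n|+|W_n''|>L\}$ have measure at most $C/L$.

For $\gamma>0$,
$$\{|\Gamma_n|>\gamma\}\subset O_{n,L}\cup\{\alpha_{L,t}>\gamma\}\cup\{|W_n'|>t\}.$$
Choose $L$ large, then $t$ small, then $n$ large. This shows that $\Gamma_n\to0$ in measure. By (15), $|\Gamma_n|\le C(1+|W_n'|)$, so Vitali's theorem gives $\Gamma_n\to0$ in $L^s$.

Since $W_n''$ is bounded in $L^{s'}$, the right side of (19) tends to zero. Hence the nonnegative integrand $j_n$ on the left tends to zero in $L^1$. For $t>0$,
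$$\{|W_n''|>t\}\subset O_{n,L}\cup\{\beta_{L,t}<\gamma\}\cup\{j_n\ge\gamma\}.$$
Choose $L$ large, then $\gamma$ small, then $n$ large. This shows that $W_n''\to0$ in measure. As $W_n''$ is bounded in $L^{2q}$, it tends to zero in $L^q$, and hence in $X$.

*Proof of (c).* Under (N3), $|\Gamma|\le C|W'|$ and $|Z|\le C\min\{1,|W|\}$. So for each $t\ge2$,
$$|Z|^t\le C_t\big(|W'|^s+|W''|^2\big).$$
Put $g=\|G\|_s$ and $y=\|W''\|_2^2$. By (18),
$$\|W''\|_t^t\le C(g^s+y)\qquad\text{for }t=s'\text{ and }t=q.\tag{20}$$
Strong monotonicity, (19), (20) and Young's inequality give
$$y\le Cg\|W''\|_{s'}\le Cg(g^s+y)^{1/s'}\le Cg^s+\tfrac12y.$$
Hence $y\le Cg^s$. Then (20) gives $\|W''\|_X\le C\|W''\|_q\le Cg^{s/q}$. Adding the bound for $W'$ proves (c). ∎

### 4.2 Existence, uniqueness and convergence

*Part 1.* Take bounded fields $F_n\to F$ in $X$. By (15) and the Browder–Minty theorem, there are solutions $u_n\in H^1_0(\Omega)$ with data $F_n$. Proposition 5(a), with second function zero, gives $\|\nabla u_n\|_X\le C(1+\|F_n\|_X)$.

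Apply Proposition 5(b) to pairs $u_{n_i},u_{m_i}$ with arbitrary $n_i,m_i\to\infty$. It shows that $(\nabla u_n)$ is Cauchy in $X$. The limit $u$ solves (1), satisfies the bound, and lies in $W^{1,p}_{0,\omega}$ by (7). Uniform continuity on bounded sets is another instance of Proposition 5(b).

Let $\tilde u\in W_0^{1,t}$, $t>1$, be a second solution. In the continuous case we may decrease $s$ so that $s\le t$. Proposition 5(b), applied to a constant sequence with $G=0$, gives $\tilde u=u$.

*Part 2.* Coercivity and strict monotonicity give a unique solution of the finite-dimensional problem (3). The bound follows from Proposition 5(a).

For any $v\in V_{\mathcal T}$, identity (17) holds in $V_{\mathcal T}$ with
$$u_1=u_{\mathcal T},\qquad u_2=v,\qquad G=a(\nabla u)-a(\nabla v).\tag{21}$$
Consider meshes $\mathcal T_n$ with $\sup_\Omega h_n\to0$. By density of $C_c^\infty(\Omega)$, (2) and (8), there are $v_n\in V_{\mathcal T_n}$ with $\nabla v_n\to\nabla u$ in $X$. The corresponding $G_n$ tend to zero in $X$. Proposition 5(b) gives $\nabla(u_{\mathcal T_n}-v_n)\to0$ in $X$.

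*Part 3.* Estimate (4) is Proposition 5(c). For (5), apply Proposition 5(c) to (21) and use $|G|\le C|\nabla(u-v)|$. ∎

### 4.3 The exponent in (4) is optimal

Let $\Omega$ be the unit disc, with polar coordinates $(r,\varphi)$. Let $p\ne2$ and $\min\{p/2,2/p\}<\beta\le1$. We construct $a$ satisfying (N1)–(N3) for which the estimate
$$\|\nabla u\|_p\le C\|F\|_p^\beta\qquad(\|F\|_p\le1)\tag{22}$$
fails. The construction truncates Meyers' example [Me].

For $0<\gamma<1$ put
$$a(x,\xi)=\xi+(\gamma^{-2}-1)\max\{-1,\min\{\xi\cdot e_r,1\}\}\,e_r.$$
Then (N1)–(N3) hold with $A=\mathrm{Id}$. For $|\xi|\le1$ we have $a(x,\xi)=B\xi$, where $B=\mathrm{Id}+(\gamma^{-2}-1)e_r\otimes e_r$. A computation gives
$$\operatorname{div}\big(B\nabla(g(r)\cos\varphi)\big)=f(r)\cos\varphi=\operatorname{div}\big(rf(r)\sin\varphi\;e_\varphi\big),\qquad f=\gamma^{-2}\Big(g''+\frac{g'}r\Big)-\frac g{r^2}.\tag{23}$$
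For $g=r^{\pm\gamma}$ we have $f=0$. Fix a smooth function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Below, $\rho\to0$ and constants are independent of $\rho$.

*Case $p<2$.* Let $u=c\rho^{1+\gamma}\eta(r/\rho)(r^{-\gamma}-r^\gamma)\cos\varphi$, with $c>0$ so small that $|\nabla u|\le1$. By (23), $u$ solves (1) with $|F|\le C\mathbf 1_{\{r\le2\rho\}}$. Thus $\|F\|_p\le C\rho^{2/p}$, while $\|\nabla u\|_p\ge c'\rho^{1+\gamma}$. So (22) forces $\beta\le(1+\gamma)p/2$.

*Case $p>2$.* Let $v=\rho^{1-\gamma}(1-\eta(4r))r^\gamma\cos\varphi\in H_0^1$. By (23), $\operatorname{div}(B\nabla v)=\operatorname{div}F$ with $\|F\|_\infty\le C\rho^{1-\gamma}$. The origin is removable because it has zero capacity. Let $u$ solve (1) with this $F$.

Since $|\nabla v|\le C(\rho/r)^{1-\gamma}$, the field $a(\nabla v)-B\nabla v$ is supported in $\{r\le C\rho\}$ and has $L^2$ norm at most $C\rho$. Strong monotonicity gives $\|\nabla(u-v)\|_2\le C\rho$. On the other hand, $\|\nabla v\|_{L^2(r<L\rho)}=cL^\gamma\rho$ when $L\rho<1/4$.

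For a fixed large $L$ we get $\|\nabla u\|_{L^2(r<L\rho)}\ge\rho$. Hölder's inequality then gives $\|\nabla u\|_p\ge c\rho^{2/p}$. So (22) forces $(1-\gamma)\beta\le2/p$.

In both cases (22) fails when $\gamma$ is small.

## 5. Proof of Theorem C

We build a self-similar mesh containing a strip of flat triangles. It carries a discrete harmonic function that decays towards a corner more slowly than any linear function.

Let $2<p\le\infty$. The case $p<2$ will follow by duality.

**The meshes.** Let $0<\varepsilon<1/10$, to be fixed in terms of $p$. For $j\ge0$ put
$$P_j=2^{-j}\big(1,(-1)^j\varepsilon\big),\qquad B_j=2^{-j}\big(1,(-1)^j\big)\in\partial\Omega.$$
Layer $j$ consists of the three triangles
$$[P_j,P_{j+1},P_{j+2}],\qquad[P_j,B_j,B_{j+2}],\qquad[P_j,B_{j+2},P_{j+2}].$$
The similarity $(x,y)\mapsto(x/2,-y/2)$ maps layer $j$ onto layer $j+1$. Let $O$ be the origin. The triangles of the first kind tile $[O,P_0,P_1]$. The other two triangles of layer $j$ tile the trapezoid
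$$\{\varepsilon x\le(-1)^jy\le x,\ \ 2^{-j-2}\le x\le2^{-j}\}.$$

Put $C_\pm=(2,\pm2)$. For $n\ge3$, let $\mathcal T_n$ consist of:

- the layers $0,\dots,n-1$;
- the inner triangles $[O,B_n,P_n]$, $[O,P_n,P_{n+1}]$, $[O,P_{n+1},B_{n+1}]$;
- the outer triangles $[P_0,P_1,B_1]$, $[P_0,B_1,C_-]$, $[P_0,C_-,C_+]$, $[P_0,C_+,B_0]$.

This is a conforming triangulation of $\Omega$ with interior vertices $P_0,\dots,P_{n+1}$.

To make the mesh size small, subdivide the dilated triangle $\{mz:z\in\Omega\}$ uniformly into $m^2$ congruent copies of $\Omega$. Replace the copy at the origin by $\mathcal T_n$, and call the result $\mathcal T_{m,n}$. It is conforming, since $\mathcal T_n$ has no vertex inside the side $x=2$. All its triangles lie in finitely many similarity classes, which depend only on $\varepsilon$.

Scaling by $1/m$ gives a triangulation of $\Omega$ of mesh size at most $4/m$. We norm $W_0^{1,p}$ by $\|\nabla\cdot\|_p$, so scaling does not change the norm of the Ritz projection. It therefore suffices to show, for each fixed $m$, that the norm of the Ritz projection $\mathcal R_n$ on $\mathcal T_{m,n}$ tends to infinity with $n$. One then chooses $n=n(m)$ large. Constants below may depend on $\varepsilon$ and $m$, but not on $n$.

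**A slowly decaying mode.** For $c=(c_0,c_1,c_2)$, let $v_c$ be the piecewise linear function on layer 0 with $v_c(P_i)=c_i$ and $v_c(B_0)=v_c(B_2)=0$. Let $\mathcal E(c,c')$ be the integral of $\nabla v_c\cdot\nabla v_{c'}$ over layer 0. The Dirichlet integral in the plane is invariant under similarities, so the same form describes every layer.

The triangle $[P_0,P_1,P_2]$ has area $3\varepsilon/8$, and on it
$$\partial_xv_c=c_0+c_1-2c_2,\qquad\partial_yv_c=\frac{c_0-3c_1+2c_2}{3\varepsilon}.$$
The other two triangles do not degenerate as $\varepsilon\to0$. Hence, for fixed $c,c'$ and $\varepsilon\to0$,
$$\mathcal E(c,c')=\frac{(c_0-3c_1+2c_2)(c_0'-3c_1'+2c_2')}{24\,\varepsilon}+O(1).$$
Define $\chi(\tau)=\mathcal E\big((1,\tau,\tau^2),(1,\tau^{-1},\tau^{-2})\big)$. For fixed $\tau>0$,
$$\chi(\tau)=-\frac{(1-\tau)^2(2\tau-1)(2-\tau)}{24\,\varepsilon\,\tau^2}+O(1).$$
Choose $\tau_0$ with $2^{2/p-1}<\tau_0<1$. Then $\tau_0>1/2$, so we can fix $\varepsilon$ with $\chi(\tau_0)<0$. On the other hand $\chi(1)>0$, since it is the energy of a nonconstant function. So there is $\tau\in(\tau_0,1)$ with
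$$\chi(\tau)=0,\qquad2^{1-2/p}\tau>1.\tag{24}$$

Let $w_n$ be the finite element function on $\mathcal T_{m,n}$ with $w_n(P_j)=\tau^j$ for $0\le j\le n+1$, and with value zero at all other vertices. For an interior vertex $z$ with hat function $\phi_z$, put $b_z=\int\nabla w_n\cdot\nabla\phi_z$. There are three kinds of interior vertices.

- For $2\le j\le n-1$, the vertex $P_j$ belongs only to layers $j-2$, $j-1$ and $j$. With $e_0,e_1,e_2$ the standard basis,
$$b_{P_j}=\sum_{i=0}^2\tau^{j-i}\,\mathcal E\big((1,\tau,\tau^2),e_i\big)=\tau^j\chi(\tau)=0.$$
- By similarity, $|b_{P_n}|+|b_{P_{n+1}}|\le C\tau^n$.
- The remaining interior vertices form a finite set $\mathcal Z$. Neither $\mathcal Z$ nor the numbers $b_z$, $z\in\mathcal Z$, depend on $n$.

**Smooth data excite this mode.** Each $z\in\mathcal Z$ is a vertex of a triangle that does not depend on $n$. On affine functions, evaluation at $z$ can be represented by integration against a smooth function supported inside that triangle. So there is a smooth compactly supported $f$, independent of $n$, such that
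$$\int f\phi=\sum_{z\in\mathcal Z}b_z\phi(z)$$
for all finite element functions $\phi$.

Let $u\in H^1_0$ solve $-\Delta u=f$. It is smooth in the interior, and Lipschitz near the boundary by Lemma 1. So $u\in W_0^{1,p}$, where $W_0^{1,\infty}$ means $W^{1,\infty}\cap H_0^1$. The difference $d_n=w_n-\mathcal R_nu$ satisfies
$$\int\nabla d_n\cdot\nabla\phi=b_{P_n}\phi(P_n)+b_{P_{n+1}}\phi(P_{n+1})\tag{25}$$
for all finite element functions $\phi$.

Each $P_j$ shares a triangle of diameter comparable to $2^{-j}$ with the boundary vertex $B_j$. Hence
$$|\phi(P_j)|\le C\,2^{-j(1-2/t)}\|\nabla\phi\|_t\qquad(t=2\text{ or }t=p).\tag{26}$$
Take $\phi=d_n$ in (25) and use (26) with $t=2$. This gives $\|\nabla d_n\|_2\le C\tau^n$, and then $|d_n(P_j)|\le C\tau^n$ for all $j$.

So there is $j_0$, independent of $n$, such that $\mathcal R_nu(P_j)\ge\frac12\tau^j$ for $j=n-j_0\ge0$. By (26) with $t=p$ and by (24),
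$$\|\nabla\mathcal R_nu\|_p\ge c\,\big(2^{1-2/p}\tau\big)^{n-j_0}\longrightarrow\infty.$$
This proves the theorem for $p>2$.

**Duality.** Let $2<p<\infty$ and let $\mathcal R$ be the Ritz projection on any triangulation of $\Omega$. The continuous estimate of Section 3 gives, for $u\in W_0^{1,p}$,
$$\|\nabla\mathcal Ru\|_p\le C\sup_{v}\frac{\int\nabla\mathcal Ru\cdot\nabla v}{\|\nabla v\|_{p'}}=C\sup_v\frac{\int\nabla u\cdot\nabla\mathcal Rv}{\|\nabla v\|_{p'}}\le C\,\|\mathcal R\|_{W_0^{1,p'}\to W_0^{1,p'}}\|\nabla u\|_p.$$
Here $v$ ranges over $W_0^{1,p'}\setminus\{0\}$, and $C$ is independent of the mesh. So the meshes constructed for $p$ also work for $p'$. ∎
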